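# Faraway flats in every codimension: a sharp product bound and an exact count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douvropoulos gave a product formula for the number of full-support parabolic subgroups of a finite Coxeter group that extend a standard parabolic subgroup by one reflection. We remove the restriction to one reflection. His formula is the first case of a sharp inequality, valid in every codimension, whose lower bound is a product of Orlik–Solomon exponents shifted by ±1. Equality holds exactly for modular flats. We also give an exact, case-free count for arbitrary types of subgroup and core.

## 1. Introduction

Let $W$ be a finite irreducible Coxeter group with simple system $S$, acting essentially on $V$, with reflection arrangement $\mathcal A$. For a flat $X$, write $W_X$ and $N(X)$ for its pointwise and setwise stabilizers, and $[X]$ for its orbit, or *type*. The restriction $\mathcal A^X$ is free [OT2], with exponents
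$$1=b_1^X<b_2^X\le\dots\le b_d^X,\qquad d=\dim X,$$
computed in [OS]. Let $u_{[X],[Y]}$ be the number of flats of type $[Y]$ in $X$.

A parabolic subgroup $P$ has *full support* if it lies in no proper standard parabolic subgroup. Its *core* is $P\cap S$. We study two numbers.

- $\mathsf G([X],[Y])$ counts the full-support parabolic subgroups of type $[Y]$ whose core generates a subgroup of type $[X]$.
- $\mathsf F([X],[Y])$ counts the pairs $(I,P)$ where $I\subseteq S$ generates a subgroup of type $[X]$, and $P\supseteq I$ is a full-support parabolic subgroup of type $[Y]$.

Put $k=\dim X-\dim Y$. The two numbers agree when $k=1$ and $Y\ne0$.

### Previous results

The best previous result I know is the main theorem of Douvropoulos [D]. For $k=1$ and $Y\neq0$,
$$\mathsf G([X],[Y])=\mathsf F([X],[Y])=\frac{2u_{[X],[Y]}}{[N(X):W_X]}\prod_{i=2}^{d}(b_i^X-1).\tag{1}$$
It contains the formulas of Chapoton [C] and Thiel [T] for reflections of full support. The case $k>1$ is left open in [D]. There it is observed that $\mathsf G([V],[A_2])=157$ in $H_4$, which makes a general product identity unlikely. The product formulas of Coxeter–Catalan theory (see [DJ]) do cover all ranks, but count only noncrossing parabolic subgroups.

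### New results

A flat $Y$ of an arrangement is *modular* if $Y+Z$ is a flat for every flat $Z$.

**Theorem A.** *For all types with $k\ge1$,*
$$\mathsf F([X],[Y])\ \ge\ \frac{u_{[X],[Y]}}{[N(X):W_X]}\ \prod_{i=1}^{k}(b_i^X+1)\prod_{i=k+1}^{d}(b_i^X-1).$$
*Equality holds if and only if every flat of type $[Y]$ contained in $X$ is modular in $\mathcal A^X$.*

Hyperplanes are always modular, so the case $k=1$ is (1). Taking $X=V$ gives the following extension of Chapoton's formula.

**Corollary.** *Let $e_1\le\dots\le e_n$ be the exponents of $W$. In any conjugacy class of parabolic subgroups of rank $k\geq 1$, the proportion with full support is at least*
$$\prod_{i>k}\frac{e_i-1}{e_i+1},$$
*with equality if and only if their fixed spaces are modular.*

Equality occurs for every $k$ and $n$, for example for $A_k\le A_n$ and $B_k\le B_n$.

To state the exact count, take flats $Z\subseteq U$. Let $\mathcal A^U_Z$ be the arrangement in $U/Z$ induced by the hyperplanes of $\mathcal A^U$ that contain $Z$. Write $c(U,Z)$ for its number of chambers and, when $U\ne Z$, write $\beta(U,Z)$ for its Crapo beta invariant. It is a restriction of the reflection arrangement of $W_Z$, so in terms of its exponents $m_1\le m_2\le\cdots$,
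$$c(U,Z)=\prod_{i}(m_i+1),\qquad \beta(U,Z)=\prod_{i\ge2}(m_i-1).$$

Chambers are closed cones throughout. For flats $Y\subseteq X$, let $f(X,Y)$ be the number of chambers $C$ of $\mathcal A^X$ with $C\cap Y=0$. In the language of [D], these are the chambers for which $Y$ is *faraway*.

**Theorem B.** *For all types $[X],[Y]$, with $Y'$ ranging over the flats of type $[Y]$ in $X$,*
$$\mathsf F([X],[Y])=\frac1{[N(X):W_X]}\sum_{Y'}f(X,Y'),\tag{2}$$
$$\mathsf G([X],[Y])=\frac1{[N(X):W_X]}\sum_{Y'}\ \sum_{Y'\subseteq U\subseteq X}(-1)^{\dim X-\dim U}c(X,U)\,f(U,Y'),\tag{3}$$
*where $U$ ranges over flats.*

*To compute $f$, choose any maximal chain of flats $X=Y_0\supset\dots\supset Y_k=Y$, and put $\lambda(Z)=\max\{i:Z\subseteq Y_i\}$. Then*
$$f(X,Y)=\sum\ \prod_{j=1}^m2\beta(Z_{j-1},Z_j),\tag{4}$$
*summed over all chains of flats $X=Z_0\supset\dots\supset Z_m=0$ with $\lambda(Z_0)<\dots<\lambda(Z_m)$.*

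Formula (4) has no signs. For $k=1$ it has a single term, and we recover (1) again.

Theorem A cannot hold with $\mathsf G$ in place of $\mathsf F$: in $S_4$, every parabolic subgroup of type $A_2$ contains a simple reflection.

### Methods and credit

Sections 2–4 are case-free. Section 5, which is needed only for Theorem A, uses the classification and the Orlik–Solomon tables.

The double counting in (2) is that of [D]. The number $f$ is an evaluation of Las Vergnas's Tutte polynomial of a matroid perspective [LV]. Formula (4) is a partial-flag version of the Gioan–Las Vergnas decomposition of regions into bounded regions [GL].

To prove Theorem A, we realize faraway chambers as critical points, following Varchenko [V], and write the critical equations in a basis of logarithmic derivations. The leading terms are analogous to the generators of the Solomon–Terao ideal [AMMN], but our quadratic form is degenerate. A degeneration of the equations gives both the bound and its equality case.

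## 2. Proof of Theorem B

Let $C_0$ be the fundamental chamber, and let $C^I=C_0\cap V^I$ be its face fixed by $I\subseteq S$. We have $W_Y\le\langle J\rangle$ if and only if $C^J\subseteq Y$. So if $Y\subseteq V^I$, then $W_Y$ has full support exactly when $C^I\cap Y=0$. Its core is $I$ exactly when no wall of the chamber $C^I$ of $\mathcal A^{V^I}$ contains $Y$.

**Proof of (2).** Count the pairs $(K,Y')$ where $K$ is a face of $\mathcal A$ whose span has type $[X]$, the flat $Y'\subseteq\operatorname{span}K$ has type $[Y]$, and $K\cap Y'=0$. Each such $K$ is conjugate to a unique $C^I$ and has an orbit of size $[W:W_X]$. Hence
$$[W:W_X]\,\mathsf F([X],[Y])=[W:N(X)]\sum_{Y'}f(X,Y').$$

**Proof of (3).** The same count gives $\mathsf G$ if we keep only those $K$ with no wall containing $Y'$. Since $K$ is simplicial, its faces $K'$ whose span contains $Y'$ correspond to the sets of walls containing $Y'$. Therefore
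$$\sum_{K'}(-1)^{\dim K-\dim K'}$$
equals $1$ if there is no such wall, and $0$ otherwise. Each of these faces satisfies $K'\cap Y'=K\cap Y'$. Each chamber of $\mathcal A^U$ is a face of exactly $c(X,U)$ chambers of $\mathcal A^X$. Grouping terms by $U=\operatorname{span}K'$ gives (3).

**Proof of (4).** We use the Greene–Zaslavsky theorem [GZ] in the form given in [D]: in an essential real central arrangement, exactly $2\beta$ chambers meet a given hyperplane of the arrangement only at $0$.

We prove (4) for all such arrangements, by induction on $k$. For $k=0$, both sides are $1$ if $X=0$ and are $0$ otherwise.

Let $k\ge1$ and let $C\cap Y_k=0$. Consider the face $K=C\cap Y_{k-1}$ and its span $Z$. If $Z\ne0$, then $\lambda(Z)=k-1$, so $Z\cap Y_k$ is a hyperplane of $\mathcal A^Z$. The face $K$ is one of the $2\beta(Z,0)$ chambers of $\mathcal A^Z$ that meet this hyperplane only at $0$.

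Conversely, fix such a $K$. The chambers $C\supseteq K$ correspond to the chambers $(C+Z)/Z$ of $\mathcal A^X_Z$. Looking near a relative interior point of $K$, we see that $C\cap Y_{k-1}=K$ if and only if $(C+Z)/Z$ meets $Y_{k-1}/Z$ only at $0$. Thus
$$f(X,Y_k)=f(X,Y_{k-1})+\sum_{\lambda(Z)=k-1}f(X/Z,\,Y_{k-1}/Z)\cdot2\beta(Z,0),$$
where the $f$ inside the sum is computed in $\mathcal A^X_Z$. By induction, the first term accounts for the chains with $\lambda(Z_{m-1})<k-1$, and the sum accounts for the others. ∎

**Example.** Let $W=H_4$, $X=V$, and let $Y$ have type $A_2$. Fix a hyperplane $Y_1\supset Y$. By the table of $u$ in [D], the flats with $\lambda(Z)=1$ and $\beta(V,Z)\ne0$ are as follows.

| type of $Z$ | $A_1$ | $A_2$ | $I_2(5)$ | $A_3$ | $H_3$ |
|---|---|---|---|---|---|
| number | 1 | 9 | 6 | 24 | 12 |
| $\beta(V,Z)\beta(Z,0)$ | 180 | 10 | 24 | 2 | 32 |

Hence $f(V,Y)=2\cdot5040+4\cdot846=13464$. There are $200$ flats of type $A_2$, and $|W|=14400$. So
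$$\mathsf F=\frac{13464}{72}=187,\qquad \mathsf G=\frac{13464-3\cdot2\cdot360}{72}=157.$$
This recovers the value found by computer in [D]. Theorem A gives $\mathsf F\ge168$.

## 3. Faraway chambers as solutions of a polynomial system

In Sections 3 and 4, $\mathcal B$ is any free essential real arrangement in a space $X$ of dimension $d$, with exponents $1=b_1<b_2\le\dots\le b_d$ and real defining forms $\alpha_H$. Fix a flat $Y$ of codimension $k\ge1$. Let $f$ be the number of chambers meeting $Y$ only at $0$.

Let $R=\bigoplus_j R_j$ be the ring of complex polynomials on $X$. The module $\operatorname{Der}(\mathcal B)$ consists of the polynomial vector fields $\theta$ with $\alpha_H\mid\theta(\alpha_H)$ for all $H\in\mathcal B$. Choose a homogeneous basis $\theta_1,\dots,\theta_d$, where $\theta_i$ has coefficients of degree $b_i$. Also choose a real positive semidefinite quadratic form $Q$ with kernel $Y$.

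For $x\in X_{\mathbb C}$, let $Z(x)$ be the smallest flat whose complexification contains $x$, and put $\pi_x=\prod_{\alpha_H(x)\ne0}\alpha_H$. We use three facts.

**(F1)** The vectors $\theta_i(x)$ span $Z(x)_{\mathbb C}$, which contains the conjugate $\bar x$. Indeed, they lie in $Z(x)_{\mathbb C}$, and $\pi_x\partial_v\in\operatorname{Der}(\mathcal B)$ for every $v\in Z(x)_{\mathbb C}$.

**(F2)** If $\bar x$ is a linear combination of vectors $\theta_i(x)$ for which $\theta_i(Q)(x)=0$, then $x\in Y_{\mathbb C}$. Indeed, $\partial_{\bar x}Q(x)=2Q(\operatorname{Re}x)+2Q(\operatorname{Im}x)$.

**(F3)** If $x$ is an isolated zero of a holomorphic map $\mathbb C^d\to\mathbb C^d$, then every sufficiently small perturbation has an isolated zero near $x$. This is the standard conservation of local multiplicity.

Localizations of free arrangements are free [OT, Thm. 4.37]. Identify $X/Y$ with a complement of $Y$. Let $\psi_1,\dots,\psi_k$ be a homogeneous basis of derivations for the arrangement $\mathcal B_Y$ in $X/Y$, of degrees $a_1,\dots,a_k$. Then
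$$\theta_i=\sum_{j=1}^kM_{ij}\psi_j+(\text{a field with values in }Y_{\mathbb C}),\qquad M_{ij}\in R_{b_i-a_j}.$$

For $\eta\in\bigoplus_jR_{a_j+1}$ and $\ell\in\bigoplus_iR_{b_i-1}$, consider the system of $d$ equations on $X_{\mathbb C}$
$$\Sigma(\eta,\ell):\qquad M(x)\eta(x)=\ell(x).$$

**Proposition 3.1.** *Every system $\Sigma(\eta,\ell)$ has at most $f$ isolated solutions.*

*Proof.* Put $\eta_j^0=\psi_j(Q)$ and $\ell_i^0=\sum_H\theta_i(\alpha_H)/\alpha_H$. Then $(M\eta^0)_i=\theta_i(Q)$.

*Step 1. The system $\Sigma(\eta^0,\ell^0)$ has exactly $f$ solutions, all simple.*

By $R$-linearity, a solution $x$ satisfies
$$\theta(Q)(x)=\sum_H\frac{\theta(\alpha_H)}{\alpha_H}(x)\qquad\text{for all }\theta\in\operatorname{Der}(\mathcal B).$$
Let $\epsilon$ be the linear vector field given by projection along $Z(x)$ onto a complement. Take $\theta=\pi_x\epsilon$, which lies in $\operatorname{Der}(\mathcal B)$. The left side is $0$. The right side is $\pi_x(x)$ times the number of hyperplanes through $x$. So $x$ lies on no hyperplane.

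Off the hyperplanes the $\theta_i$ form a frame, and the system is equivalent to
$$dQ=\sum_Hd\alpha_H/\alpha_H.$$
Evaluate this on $v=\operatorname{Im}x$ and take imaginary parts:
$$2Q(v)=-\sum_H\frac{\alpha_H(v)^2}{|\alpha_H(x)|^2}.$$
Since $\mathcal B$ is essential, $v=0$.

The solutions are therefore the real critical points of $\varphi=Q-\sum_H\log|\alpha_H|$. Its Hessian is positive definite in the interior of each chamber $C$.

If $C\cap Y=0$, then $Q(x)\ge\varepsilon|x|^2$ on $C$ for some $\varepsilon>0$. So $\varphi$ tends to $+\infty$ at the boundary and at infinity, and has exactly one critical point in $C$. If $0\ne y\in C\cap Y$, then $\partial_y\varphi<0$ throughout the interior, and there is no critical point. This proves Step 1.

*Step 2. Solutions are uniformly bounded for parameters near $(\eta^0,\ell^0)$.*

Otherwise, there are parameters $(\eta^m,\ell^m)\to(\eta^0,\ell^0)$ and solutions $x_m$ with $|x_m|\to\infty$ and $x_m/|x_m|\to z$. Divide equation $i$ by $|x_m|^{b_i+1}$. In the limit, $\theta_i(Q)(z)=0$ for all $i$. By (F1) and (F2), $z\in Y_{\mathbb C}$.

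Write $\theta=\pi_z\partial_z=\sum_ip_i\theta_i$ with $p_i$ homogeneous of degree $\deg\pi_z-b_i$. This field has values in $Y_{\mathbb C}$, so $\sum_ip_iM_{ij}=0$ for every $j$. Hence the homogeneous polynomial $\sum_ip_i\ell_i^m$ vanishes at $x_m$, and so at $x_m/|x_m|$. In the limit,
$$0=\sum_H\frac{\theta(\alpha_H)}{\alpha_H}(z)=\pi_z(z)\cdot\#\{H:\alpha_H(z)\ne0\}.$$
The right side is nonzero, a contradiction.

*Step 3. Conclusion.*

By Steps 1 and 2 and the implicit function theorem, all systems near $\Sigma(\eta^0,\ell^0)$ have exactly $f$ solutions. The set of parameters with at least $f+1$ solutions is constructible and misses a nonempty Euclidean open set. It therefore lies in a proper subvariety and has empty interior. By (F3), a parameter with $f+1$ isolated solutions would be an interior point of this set. ∎

## 4. The product bound

Put
$$\Pi_k=\prod_{i\le k}(b_i+1)\prod_{i>k}(b_i-1).$$

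**Lemma 4.1.** *If $Y$ is modular, then $f\le\Pi_k$.*

*Proof.* Stanley's modular factorization theorem [S] states that the Poincaré polynomial of $\mathcal B$ is that of $\mathcal B_Y$ multiplied by
$$p(t)=\sum_{U+Y=X}|\mu(X,U)|\,t^{\operatorname{codim}U}.$$
Here $U$ ranges over flats and $\mu$ is the Möbius function. By Terao's factorization theorem, $\prod_i(1+b_it)=p(t)\prod_j(1+a_jt)$. So the $a_j$ are the numbers $b_i$, $i\in J$, for some $k$-element set $J$. This set contains $1$, because $1$ is an exponent of $\mathcal B_Y$.

Applying Stanley's theorem to $\mathcal B_Z$, for a flat $Z\subseteq Y$, and setting $t=1$ gives
$$c(X,Z)=c(X,Y)\sum_{U\supseteq Z,\ U+Y=X}|\mu(X,U)|.$$
Euler's relation for the pointed cones $C\cap Y$ gives
$$f=\sum_{Z\subseteq Y}(-1)^{\dim Z}c(Z,0)\,c(X,Z).$$
Euler's relation for the decomposition of $U\cap Y$ into faces gives
$$\sum_{Z\subseteq U\cap Y}(-1)^{\dim Z}c(Z,0)=(-1)^{\dim(U\cap Y)}.$$
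When $U+Y=X$, we have $\dim(U\cap Y)=d-k-\operatorname{codim}U$. Combining these identities,
$$f=c(X,Y)(-1)^{d-k}p(-1)=\prod_{i\in J}(b_i+1)\prod_{i\notin J}(b_i-1).$$
This is at most $\Pi_k$, since $(b+1)/(b-1)$ decreases for $b>1$. ∎

Call $Y$ **regular** in $\mathcal B$ if the basis $(\theta_i)$ and the form $Q$ can be chosen so that
$$\dim\{x\in X_{\mathbb C}:\theta_1(Q)(x)=\dots=\theta_k(Q)(x)=0\}=d-k.$$
This cone always contains $Y_{\mathbb C}$, so only the upper bound on its dimension needs checking. Hyperplanes are regular, since $\theta_1$ is a multiple of the Euler field. The flat $0$ is regular by (F1) and (F2).

**Theorem 4.2.** *If $Y$ is regular, then $f\ge\Pi_k$. If moreover $Y$ is not modular, then $f>\Pi_k$.*

*Proof.* The flat $0$ is modular and has $f=\prod_i(b_i+1)$, so assume $k<d$. Choose $(\theta_i)$ and $Q$ as in the definition of regularity.

Given $\eta$, write $P=M\eta$, so that $P_i\in R_{b_i+1}$. Call $\eta$ *admissible* if
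$$\mathcal V=\{P_1=\dots=P_k=0\}$$
has dimension $d-k$. This is a Zariski open condition, and $\eta^0$ satisfies it.

*Step 1. The inequality.*

For admissible $\eta$, consider
$$P_i=\ell_i\quad(i\le k),\qquad s^2P_i=\ell_i\quad(i>k).\tag{5}$$
For $s\ne0$ this is a system $\Sigma(\eta,\ell')$, so it has at most $f$ isolated solutions.

Now take $s=0$ and $\ell$ generic. The forms $\ell_i$ with $i>k$ have positive degree and cut $\mathcal V$ down to $0$. So the system has no solutions at infinity, and by Bézout's theorem it has $\Pi_k$ solutions counted with multiplicity.

The origin is not a solution, since $\ell_1$ is a nonzero constant. At every other point $x$, the evaluation map $\ell\mapsto\ell(x)$ is onto $\mathbb C^d$. By generic smoothness, all solutions are simple. They persist for small $s\ne0$, so $f\ge\Pi_k$.

*Step 2. If, for some admissible $\eta$, there is a point $w_0\in\mathcal V$ with $P(w_0)\ne0$, then $f>\Pi_k$.*

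Substituting $x=w/s$ turns (5) into
$$P_i(w)=s^2\ell_i(w)\quad(i\le k),\qquad P_i(w)=\ell_i(w)\quad(i>k).\tag{6}$$
We claim that, for some $\ell$, the system (6) at $s=0$ has an isolated nonzero solution.

Choose $j>k$ with $P_j(w_0)\ne0$, and choose $\ell_j$ with $\ell_j(w_0)=P_j(w_0)$. For the other $d-k-1$ indices $i>k$, choose generic linear forms $\nu_i$ vanishing at $w_0$. They cut $\mathcal V$ in finitely many lines. On the line $\{\tau w_0\}$, the equation $P_j=\ell_j$ reads $\tau^{b_j+1}=\tau^{b_j-1}$. So $w_0$ is an isolated solution of
$$P_1=\dots=P_k=0,\qquad P_j=\ell_j,\qquad \nu_i^{b_i-1}=0\quad(i>k,\ i\ne j).$$
Perturb the last equations to $\nu_i^{b_i-1}=\varepsilon P_i$. By (F3), the claim holds with $\ell_i=\nu_i^{b_i-1}/\varepsilon$ for small $\varepsilon\neq 0$.

By (F3) again, the claim holds on a Euclidean open set of $\ell$. We may therefore take $\ell$ generic as in Step 1. For small $s\neq0$, the isolated solution of (6) persists, and gives an isolated solution of (5) whose size has order $1/|s|$. It is distinct from the $\Pi_k$ bounded solutions of Step 1.

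*Step 3. Let $M'$ consist of the first $k$ rows of $M$. If $\det M'$ is a nonzero constant, then $Y$ is modular.*

Let $Z$ be a flat and let $x$ be a generic point of $Z$. Let $U$ be the smallest flat containing $Y+Z$. The vectors $\theta_i(x)$ lie in $Z_{\mathbb C}$. Since $M'(x)$ is invertible, the vectors $\psi_j(x)$ lie in $(Y+Z)_{\mathbb C}$. By (F1) applied to $\mathcal B_Y$, their images span $(U/Y)_{\mathbb C}$. Hence $Y+Z=U$ is a flat.

*Step 4. If $\det M'$ is not a nonzero constant, then Step 2 applies.*

We first show that $M(x)$ is injective whenever $x$ lies on at most one hyperplane.

Let $\pi=\prod_{H\not\supseteq Y}\alpha_H$. Each $\pi\psi_j$ lies in $\operatorname{Der}(\mathcal B)$, so $LM=\pi\cdot\mathrm{Id}$ for some polynomial matrix $L$. This settles the case $\pi(x)\ne0$. In the remaining case, $x$ lies on a single hyperplane $H\not\supseteq Y$. The $\theta_i(x)$ then span $H_{\mathbb C}$, which maps onto $(X/Y)_{\mathbb C}$. So $M(x)$ has rank $k$.

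The zero set of $\det M'$ has codimension at most one. It therefore contains a point at which $M$ is injective. Consequently the variety
$$T=\{(x,q)\in X_{\mathbb C}\times\mathbb C^k:M'(x)q=0\}$$
has an irreducible component $T_1$ on which $M(x)q$ is not identically zero. Put $T_2=T_1\cap\{M(x)q=0\}$. Then $\dim T_2<\dim T_1$, and $\dim T_1\ge d$.

The equations of $T$ are homogeneous when $x$ has weight $1$ and $q_j$ has weight $a_j+1$. So $T_1$ contains the origin. The graph $\Gamma_\eta=\{q=\eta(x)\}$ is cut out by $k$ equations, and its only point with $x=0$ is the origin. Hence
$$\dim(T_1\cap\Gamma_\eta)\ge\dim T_1-k\ge1.$$

For $x\ne0$, the evaluation map $\eta\mapsto\eta(x)$ is onto $\mathbb C^k$. So, for generic $\eta$, the set $(T_2\cap\Gamma_\eta)\setminus\{0\}$ is empty or has dimension at most $\dim T_2-k$.

Thus a generic $\eta$ is admissible, and $\Gamma_\eta$ meets $T_1\setminus T_2$. The $x$-coordinate of an intersection point is the required $w_0$. Steps 2–4 together prove the second assertion. ∎

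## 5. Restrictions of Coxeter arrangements

It remains to verify regularity. Call $H\in\mathcal B$ **good** if $\mathcal B^H$ is free with exponents $b_1,\dots,b_{d-1}$. Flags of such restrictions are studied in [MRT] under the name flag-accuracy. Here we need to choose them transversally to a prescribed flat.

**Lemma 5.1.** *If $H$ is good, $H\not\supseteq Y$, and $Y\cap H$ is regular in $\mathcal B^H$, then $Y$ is regular in $\mathcal B$.*

*Proof.* By addition–deletion [OT, Thms. 4.46 and 4.51], $\operatorname{Der}(\mathcal B)$ has a homogeneous basis whose first $d-1$ members restrict to a basis of $\operatorname{Der}(\mathcal B^H)$. Any homogeneous change of the latter basis lifts, because its determinant is a nonzero constant. So we may assume that the restricted basis is one that shows $Y\cap H$ to be regular.

Extend the accompanying quadratic form to $X$ using $H/(Y\cap H)\cong X/Y$. The cone $\{\theta_1(Q)=\dots=\theta_k(Q)=0\}$ then meets $H_{\mathbb C}$ in dimension $d-1-k$. So it has dimension at most $d-k$. ∎

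From now on, $\mathcal B=\mathcal A^X$.

### Dimension three and type D

**Lemma 5.2.** *If $d\le3$, every proper flat is regular.*

*Proof.* Only the case $d=3$, $k=2$ remains. Suppose the line $Y$ lies on $m$ planes. We first show that $|\mathcal B|\ge2m$.

Call a ray *double* if it lies on exactly two planes. Every chamber of $\mathcal B$ is conjugate to some $C^I$, where $S\setminus I=\{a,b,c\}$. If the path from $b$ to $c$ in the Coxeter tree avoids $a$, then a root whose support is that path gives a third plane through the ray $C^{S\setminus\{a\}}$. At most one of three vertices of a tree lies between the other two. So each chamber has at most one double ray.

Fix a ray of $Y$. Each of the $2m$ chambers containing it has one opposite wall, which does not contain $Y$. The union of these chambers is convex, being a chamber of the arrangement of planes not containing $Y$. Thus the chambers that share a given opposite wall are consecutive.

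If two consecutive chambers share their opposite wall, their common ray on that wall is double. So no wall is shared by three chambers. There are therefore at least $m$ opposite walls, and $|\mathcal B|\ge2m$.

Now take coordinates with $Y=\{x=y=0\}$, let $\theta_1$ be the Euler field, and put $\Delta=x\theta_2(y)-y\theta_2(x)$.

Suppose $\Delta=0$. Then $\theta_2-p\theta_1=g\partial_z$ for homogeneous polynomials $p$ and $g\ne0$. Every $\alpha_H$ with $H\not\supseteq Y$ divides $g$, so $b_2\ge|\mathcal B|-m$. This gives
$$|\mathcal B|=1+b_2+b_3\ge1+2(|\mathcal B|-m),$$
contradicting $|\mathcal B|\ge2m$.

So $\Delta\ne0$. Choose $t>0$ such that neither $x+ity$ nor $x-ity$ divides $\Delta$, and put $Q=x^2+t^2y^2$. Modulo $x\pm ity$ we have $\theta_2(Q)\equiv\pm2it\Delta$. Hence $\theta_1(Q)=2Q$ and $\theta_2(Q)$ are coprime, and $Y$ is regular. ∎

**Lemma 5.3.** *In type $D$, every proper flat is regular.*

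*Proof.* Assume $d\ge4$ and $k<d$. The restriction $\mathcal B$ consists of all hyperplanes $x_i=\pm x_j$, together with $x_1=0,\dots,x_r=0$ for some $0\le r\le d$ [OS]. By Saito's criterion, a basis of derivations is
$$\xi_j=\sum_ix_i^{2j-1}\partial_i\quad(1\le j<d),\qquad \xi_0=(x_1\cdots x_r)(x_1\cdots x_d)\sum_ix_i^{-1}\partial_i.$$
The $k$ members of lowest degree are either $\xi_1,\dots,\xi_k$ or $\xi_0,\dots,\xi_{k-1}$.

It suffices to find a real complement $Z$ of $Y$ such that, at each $z\in Z_{\mathbb C}$, the span of these $k$ fields contains $\bar z$. By (F2), the cone in the definition of regularity then meets $Z_{\mathbb C}$ only at $0$, and so has dimension at most $d-k$.

We use the following observation. If the $z_i^2$ take at most $j$ nonzero values, then $\bar z$ lies in the span of $\xi_1(z),\dots,\xi_j(z)$. To see this, interpolate $p(z_i^2)=\bar z_i/z_i$ with $\deg p<j$.

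In the first case, take $Z$ to be a coordinate subspace complementary to $Y$, and apply the observation with $j=k$.

In the second case, impose $d-k$ equations one at a time. Each identifies two of the remaining coordinates up to sign, and is chosen to lower the dimension of the intersection with $Y$. This is possible because the forms $x_a\pm x_b$ span the dual space whenever at least two coordinates remain. On the resulting complement $Z$, the $z_i^2$ take at most $k$ values, counting zero.

If zero occurs, apply the observation with $j=k-1$. Otherwise, interpolate $p(z_i^2)=|z_i|^2$ with $\deg p<k$. Then $\bar z_i=p(z_i^2)/z_i$, so $\bar z$ lies in the span of $\xi_0(z),\dots,\xi_{k-1}(z)$. ∎

In types $A$ and $B$, restrictions are again of type $A$ and $B$, and every hyperplane is good. Every hyperplane of the full $F_4$ and $H_4$ arrangements is also good, with restricted exponents $(1,5,7)$ and $(1,11,19)$ respectively. Lemmas 5.1–5.3 therefore give regularity in all types other than $E$.

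### Type E

We quote the following exponents from [OS] and [OT, Appendix C]. The lists include every type with $d\ge4$. We use Bourbaki's numbering of nodes, with $0$ the affine node. In $E_7$, double primes denote the classes of $\{2,5,7\}$ and $\{2,5,6,7\}$.

- **$E_6$.** $\varnothing$: (1,4,5,7,8,11). $A_1$: (1,4,5,7,8). $A_1^2$: (1,4,5,7). $A_2$: (1,4,5,5). $A_1^3$ and $A_1A_2$: (1,4,5).

- **$E_7$.** $\varnothing$: (1,5,7,9,11,13,17). $A_1$: (1,5,7,9,11,13). $A_1^2$: (1,5,7,9,11). $A_2$: (1,5,7,8,9). $(A_1^3)'$: (1,5,7,9). $(A_1^3)''$: (1,5,7,11). $A_1A_2$: (1,5,7,8). $A_3$: (1,5,5,7). $A_1^4$, $A_1^2A_2$, $A_2^2$ and $(A_1A_3)''$: (1,5,7). $(A_1A_3)'$: (1,5,5).

- **$E_8$.** $\varnothing$: (1,7,11,13,17,19,23,29). $A_1^j$ for $j\le4$: the first $8-j$ of these. $A_2$: (1,7,11,13,14,17). $A_1A_2$: (1,7,11,13,14). $A_3$: (1,7,9,11,13). $A_1^2A_2$: (1,7,11,13). $A_2^2$: (1,7,11,11). $A_1A_3$: (1,7,9,11). $A_4$: (1,7,8,9). $D_4$: (1,5,7,11). $A_1^3A_2$ and $A_1A_2^2$: (1,7,11). $A_1^2A_3$ and $A_2A_3$: (1,7,9). $A_1A_4$: (1,7,8). $A_1D_4$: (1,5,7).

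Let $\Phi$ be the root system. For $X$ of type $A_1^2$ or $A_3$ in $E_7$, the system $\Phi\cap X$ has type $D_4A_1$ or $A_3A_1$ respectively. Let $L_X$ be the line spanned by its $A_1$ component. Call these pairs $(X,L_X)$ **exceptional**.

**Lemma 5.4.** *In type $E$ with $d\ge4$, every flat $Y\ne0$ of $\mathcal A^X$ lies outside some good hyperplane, unless $(X,Y)$ is exceptional.*

*Proof.* We examine the intersection of the good hyperplanes in three groups of cases.

(a) In the following cases, $\Phi\cap X$ spans $X$. Its type is given in parentheses.

- $X=V$, in all three groups.
- $E_6$: $A_1\ (A_5)$, $A_2\ (A_2^2)$.
- $E_7$: $A_1\ (D_6)$, $A_2\ (A_5)$.
- $E_8$: $A_1\ (E_7)$, $A_1^2\ (D_6)$, $A_2\ (E_6)$, $A_1A_2\ (A_5)$, $A_3\ (D_5)$, $A_2^2\ (A_2^2)$, $A_4\ (A_4)$, $D_4\ (D_4)$.

For $\gamma\in\Phi\cap X$, the flat $X\cap\gamma^\perp$ has stabilizer $W_X\times A_1$. Indeed, the only proper full-rank subsystems of simply laced systems of rank at most five have type $A_1^4$, $A_1^5$ or $A_1^2A_3$, and none of these arises here. By the lists above, all the hyperplanes $X\cap\gamma^\perp$ are good. Their intersection is $0$.

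(b) In each row below, $X=V^I$, and adjoining any one listed node to $I$ gives a good hyperplane.

| $W$ | type of $X$ | $I$ | nodes | resulting types |
|---|---|---|---|---|
| $E_6$ | $A_1^2$ | 1,6 | 2,3,4,5 | $A_1^3,\ A_1A_2$ |
| $E_7$ | $(A_1^3)'$ | 1,2,7 | 3,4,5,6 | $A_1^4,\ A_1^2A_2$ |
| $E_7$ | $(A_1^3)''$ | 2,5,7 | 1,3,4,6 | $A_1^4,\ (A_1A_3)''$ |
| $E_7$ | $A_1A_2$ | 2,6,7 | 1,3,4,5 | $A_1^2A_2,\ A_2^2,\ (A_1A_3)''$ |
| $E_8$ | $A_1^3$ | 1,2,8 | 3,4,5,6,7 | $A_1^4,\ A_1^2A_2$ |
| $E_8$ | $A_1^4$ | 1,2,5,8 | 0,3,6,7 | $A_1^3A_2$ |
| $E_8$ | $A_1^2A_2$ | 1,2,3,5 | 0,6,7,8 | $A_1^3A_2,\ A_1A_2^2$ |
| $E_8$ | $A_1A_3$ | 0,1,7,8 | 2,3,4,5 | $A_1^2A_3,\ A_2A_3$ |

The subdiagrams that use node $0$ are parabolic. To check this, recall that the marks of the nodes $0,\dots,8$ are $1,2,3,4,6,5,4,3,2$. In each case the omitted marks have greatest common divisor $1$, so the subdiagram spans a primitive sublattice of the root lattice.

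In each row, $I$ and the listed nodes together give a basis of $V$. So the good hyperplanes intersect in $0$.

(c) There remain the types $A_1^2$ and $A_3$ in $E_7$. Take $I=\{5,7\}$ or $I=\{5,6,7\}$ respectively. The adjacent simple roots $\alpha_1,\alpha_3$ lie in $X$, and hence in the large component of $\Phi\cap X$. Adjoining node $1$ gives type $(A_1^3)'$ or $(A_1A_3)'$, which is good.

The Weyl group of the large component preserves $X$ and is transitive on the roots of that component. So all these roots give good hyperplanes. Their intersection is $L_X$. ∎

**Lemma 5.5.** *In type $E$, a flat $Y\subsetneq X$ is regular in $\mathcal A^X$ whenever $(X,Y)$ is not exceptional.*

*Proof.* Induct on $d$, using Lemmas 5.1, 5.2 and 5.4. We must only ensure that the good hyperplane $H$ can be chosen with $(H,Y\cap H)$ not exceptional.

By the list of exponents, a flat of type $A_3$ in $E_7$ is never a good hyperplane. So the only case to consider is $W=E_7$, with $X$ of type $A_1$ and $\dim Y=2$.

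Here $\Phi\cap X=D_6$. For a root $\gamma=\varepsilon_i\pm\varepsilon_j$ of $D_6$, the hyperplane $H=X\cap\gamma^\perp$ is good, and $L_H$ is spanned by $\gamma^*=\varepsilon_i\mp\varepsilon_j$. Of the $30$ root lines of $D_6$, at most $12$ lie in the four-dimensional space $X\cap Y^\perp$, and at most $3$ lie in $Y$. So some $\gamma$ satisfies both $\gamma\not\perp Y$ and $\gamma^*\notin Y$. This gives the required $H$. ∎

### Proof of Theorem A

Let $Y\subsetneq X$. We claim that $f(X,Y)\ge\Pi_k$, with equality if and only if $Y$ is modular in $\mathcal A^X$.

If the pair is not exceptional, then $Y$ is regular. The claim follows from Theorem 4.2 and Lemma 4.1.

If the pair is exceptional, then $Y$ is a line. Each of its two rays lies in $c(X,Y)$ chambers, so
$$f(X,Y)=c(X,0)-2c(X,Y),\qquad \Pi_{d-1}=c(X,0)-2\prod_{i<d}(b_i^X+1).$$
Since $Y$ is spanned by a root of $E_7$, the group $W_Y$ has type $D_6$. Thus $\mathcal A^X_Y$ is a subarrangement of the $B_{d-1}$ arrangement, and $c(X,Y)\le2^{d-1}(d-1)!$. For the two exceptional types this gives
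$$c(X,Y)\le384<2\cdot6\cdot8\cdot10\quad(d=5),\qquad c(X,Y)\le48<2\cdot6\cdot6\quad(d=4).$$
So $f(X,Y)>\Pi_{d-1}$, and $Y$ is not modular by Lemma 4.1. This proves the claim.

Theorem A follows by applying the claim to each of the $u_{[X],[Y]}$ terms of (2). ∎

## References

- [AMMN] T. Abe, T. Maeno, S. Murai, Y. Numata, *Solomon–Terao algebra of hyperplane arrangements*, arXiv:1802.04056.
- [C] F. Chapoton, *Sur le nombre de réflexions pleines dans les groupes de Coxeter finis*, arXiv:math/0405371.
- [D] T. Douvropoulos, *Counting nearest faraway flats for Coxeter chambers*, J. Comb. Algebra 8 (2024), 121–146. Citations refer to arXiv:2209.06201.
- [DJ] T. Douvropoulos, M. Josuat-Vergès, *The generalized cluster complex: refined enumeration of faces and related parking spaces*, arXiv:2209.12540.
- [GL] E. Gioan, M. Las Vergnas, *The active bijection 2.a* and *2.b*, arXiv:1807.06516 and arXiv:1807.06578.
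- [GZ] C. Greene, T. Zaslavsky, *On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs*, Trans. Amer. Math. Soc. 280 (1983).
- [LV] M. Las Vergnas, *The Tutte polynomial of a morphism of matroids 6*, arXiv:1205.5424.
- [MRT] P. Mücksch, G. Röhrle, T. N. Tran, *Flag-accurate arrangements*, arXiv:2302.00343.
- [OS] P. Orlik, L. Solomon, *Coxeter arrangements*, Proc. Sympos. Pure Math. 40, Part 2 (1983).
- [OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.
- [OT2] P. Orlik, H. Terao, *Coxeter arrangements are hereditarily free*, Tôhoku Math. J. 45 (1993).
- [S] R. Stanley, *Modular elements of geometric lattices*, Algebra Universalis 1 (1971).
- [T] M. Thiel, *The number of roots of full support*, preprint, 2016.
- [V] A. Varchenko, *Critical points of the product of powers of linear functions and families of bases of singular vectors*, Compositio Math. 97 (1995).
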